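# Markov perfect equilibria in controller-stopper games with many hidden controller types

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider continuous time nonzero-sum games between a stopper and a controller who privately knows which of finitely many types he is. Every type controls the drift of a Brownian observation process, so the rate at which the stopper learns is determined in equilibrium. We prove a general existence theorem for such games. If the drifts of the types are affinely independent, then for arbitrary compact action sets and bounded continuous rewards there is a Markov perfect equilibrium. Its only state variable is the belief of the stopper, and it uses randomized stopping and a public lottery. The lottery can be removed whenever an associated static problem has a totally disconnected set of solutions. For the owner-manager game of Bodnariu and Lindensjö we obtain a Markov perfect equilibrium for all parameter values, with a pure control that has finitely many switching points. We also show that in this game the randomization of the stopping time cannot in general be avoided.

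## 1 Introduction

We study a class of games between a stopper (Player 1) and a controller (Player 2). The controller has a type $\theta\in\{0,\dots,N\}$, which only he knows. He chooses a hidden action $a_t$, and the stopper observes the $\mathbb R^d$-valued process
$$X_t=\int_0^t b_\theta(a_s)\,ds+\text{standard Brownian motion}.\tag{1}$$
She ends the game at a time $\tau$. Her reward and the reward of a controller of type $k$ are
$$\mathbb E\Big[\int_0^\tau e^{-rs}h_\theta(Z_s,a_s)\,ds\Big]\quad\text{and}\quad \mathbb E\Big[\int_0^\tau e^{-r_ks}f_k(Z_s,a_s)\,ds\,\Big|\,\theta=k\Big].\tag{2}$$
Here $Z_t\in\mathbb R^N$ is her belief, written as the log-odds of the types $1,\dots,N$ against type $0$. Allowing the rewards to depend on $Z$ accommodates, for instance, a salary based on reputation.

Each type has a compact metric space of actions. The functions $b_k,f_k,h_k$ are bounded and continuous, and $r,r_k>0$. We write $\mathcal A_k$ for the set of mixed actions (probability measures) of type $k$, extend $b_k,f_k,h_k$ linearly, and put $\mathcal A=\prod_k\mathcal A_k$. Our standing assumption is that the types can be told apart:

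**(A)** For every $\alpha\in\mathcal A$, the vectors $b_0(\alpha_0),\dots,b_N(\alpha_N)$ are affinely independent.

One interpretation is that the stopper owns a firm and the controller manages it. She tries to infer the quality of the manager from the results, while each kind of manager tries to influence her conclusion. Bodnariu and Lindensjö [2] introduced the case $N=d=1$ in which type $0$ is inactive and type $1$ chooses between two effort levels. They constructed a threshold equilibrium under restrictions on the parameters.

We ask whether games of the form (1)–(2) always have an equilibrium that depends only on the current belief. We give answers in two formulations.

- **Weak formulation:** For any number of types, all of them strategic, a Markov perfect equilibrium with a public lottery exists. The lottery is not needed under an additional condition (B). This condition holds, for example, for two types with finitely many actions and unique myopically optimal actions (Theorem 6 and Proposition 7).

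- **Strong formulation:** The game of [2] has a Markov perfect equilibrium for all parameters, with a pure control and with strategies adapted to the observations (Theorem 15). For some parameters it has no such equilibrium with a non-randomized stopping time (Theorem 16). Thus some parameter restriction in [2] is unavoidable.

Section 1.1 discusses related work, and Section 1.2 recalls the filtering equations. Section 2 contains the weak formulation, with a verification theorem in Section 2.2 and the existence theorem in Section 2.3. Section 3 treats the game of [2]. Technical proofs are in the appendices.

### 1.1 Previous literature and contribution

Games against an opponent who may be inactive were introduced in [8]. Controller-stopper games of this kind are solved in [2, 12]. In [11], a two-type game with a manipulable signal and Poisson stopping opportunities is shown to have a unique Markov equilibrium. These papers solve the equilibrium equations of particular models with a one-dimensional belief. A general existence theory is available for zero-sum stopping games with asymmetric information [9]. The nonzero-sum theory rests mainly on guessing and verifying; see the discussion in [3].

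Faingold and Sannikov [13] study reputation games with one strategic type, one commitment type and myopic opponents. They obtain a Markov equilibrium when a static fixed-point problem has a unique solution. Our local equilibria in Section 2.1 are modelled on that problem. Ryu [26] considers several commitment types in the same framework.

Randomized Markov equilibria for wars of attrition driven by an exogenous one-dimensional diffusion are constructed in [6, 10]. Existence results for nonzero-sum stochastic differential games, such as [14], take the volatility as given.

To our knowledge, Theorem 6 is the first general existence theorem for Markov equilibria with several strategic hidden types and a forward-looking stopper. The main obstacle is that the volatility of the belief depends on the gradients of the equilibrium values, in general discontinuously. The equilibrium conditions therefore form a quasilinear system with a free boundary, for which no gradient bound is available. We work instead with compactness of gradients in measure, which follows from the $W^{2,\varepsilon}$ estimate [21, 1].

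Several ingredients have precedents. Convexification by a public signal is due to Nowak and Raghavan [25]. Limits of diffusions with rough coefficients are the "good solutions" of [5], and limits of killing rates appear in [7]. Essential fixed points go back to Kinoshita [17]. To remove the lottery, we select essential local equilibria and shift the discontinuities of the selection by a function that is too rough for any equilibrium gradient to follow. We have not seen this device elsewhere.

### 1.2 The underlying stochastic filtering arguments

This section is informal, apart from its notation and identities. For $z\in\mathbb R^N$ put $z_0=0$ and
$$p_k(z)=\frac{e^{z_k}}{\sum_{l=0}^Ne^{z_l}},\qquad p=(p_1,\dots,p_N).$$
Let $e_1,\dots,e_N$ be the unit vectors of $\mathbb R^N$, and let $e_0=0$. For $\alpha\in\mathcal A$, let $\Delta(\alpha)$ be the $N\times d$ matrix with rows $\Delta_i=b_i(\alpha_i)-b_0(\alpha_0)$. By (A) and compactness, there is $\nu>0$ such that every $Q=\Delta(\alpha)\Delta(\alpha)^\top$ satisfies
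$$\nu I\le Q\le \nu^{-1}I.\tag{3}$$

If the stopper expects the types to play $\alpha$, then Bayes' rule gives
$$dZ^i_t=\Delta_i\cdot dX_t-\tfrac12\big(|b_i(\alpha_i)|^2-|b_0(\alpha_0)|^2\big)dt.\tag{4}$$
The generator of $Z$ as seen by the stopper, and as seen by type $k$, is
$$\begin{aligned}L_Q\varphi&=\tfrac12\operatorname{tr}(QD^2\varphi)+(Qp-\tfrac12\operatorname{diag}Q)\cdot\nabla\varphi,\\ L^k_Q\varphi&=\tfrac12\operatorname{tr}(QD^2\varphi)+(Qe_k-\tfrac12\operatorname{diag}Q)\cdot\nabla\varphi,\end{aligned}$$
respectively. Direct calculation gives
$$\nabla p_k=p_k(e_k-p),\qquad L_Qp_k=0,\qquad L_Q(p_k\varphi)=p_kL^k_Q\varphi.\tag{5}$$

## 2 Weak formulation

We allow a public lottery with $m$ outcomes. At belief $z$, outcome $j$ is in force for a fraction $\pi_j(z)$ of the time, and the types then play $\alpha^j(z)$. The case $m=1$ means that there is no lottery.

**Definition 1 (Markov profile).** A Markov profile consists of:

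- Borel maps $\pi$ from $\mathbb R^N$ to the probability vectors in $\mathbb R^m$, and $\alpha^1,\dots,\alpha^m:\mathbb R^N\to\mathcal A$. We write $\Delta^j=\Delta(\alpha^j)$ and $Q=\sum_j\pi_j\Delta^j\Delta^{j\top}$.
- A Feller process $(Z,(\mathbb P_z))$ on $\mathbb R^N$ with continuous paths that solves the martingale problem for $L_Q$.
- A multiplicative functional $S$ of $Z$. This is an adapted, right-continuous, nonincreasing, $[0,1]$-valued process with $S_{t+s}=S_t\,(S_s\circ\vartheta_t)$ a.s., where $\vartheta_t$ is the shift.

The stopper uses $\tau=\inf\{t:S_t\le\xi\}$, where $\xi$ is private and uniform on $[0,1]$. Her strategy is *non-randomized* if $S_t=1_{\{t<\tau_D\}}$, where $\tau_D$ is the entry time of $Z$ into a closed set $D$.

Let $\Sigma=(\sqrt{\pi_1}\Delta^1,\dots,\sqrt{\pi_m}\Delta^m)$, so that $\Sigma\Sigma^\top=Q$. Adjoin an independent $md$-dimensional Brownian motion $B$, and use the usual filtration of $(Z,B)$. With $Z^c$ denoting the martingale part of $Z$, set
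$$dW=\Sigma^\top Q^{-1}dZ^c+(I-\Sigma^\top Q^{-1}\Sigma)\,dB.\tag{6}$$
Then $W=(W^1,\dots,W^m)$ is a Brownian motion and $dZ^c=\Sigma\,dW$. It is the innovations process. The part of the observation received under outcome $j$ is
$$dX^j=\pi_j\bar b^j\,dt+\sqrt{\pi_j}\,dW^j,\qquad \bar b^j=\sum_kp_kb_k(\alpha^j_k),$$
and $X=\sum_jX^j$. The belief satisfies (4) summed over $j$, with $dX^j$ and $\pi_j\,dt$ in place of $dX$ and $dt$.

A *control* of type $k$ is any progressively measurable process $a=(a^1,\dots,a^m)$ with values in $\mathcal A_k^m$. As in the weak formulation of [2], it acts through a change of measure, given by the stochastic exponential
$$\Lambda^{k,a}=\mathcal E\Big(\sum_j\int\sqrt{\pi_j}\,\big(b_k(a^j)-\bar b^j\big)\cdot dW^j\Big).$$
Under the new measure, $X^j$ has drift $\pi_jb_k(a^j)$. We write $\Lambda^k$ for the density of the prescribed control $a^j=\alpha_k^j(Z)$.

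**Proposition 2.** *We have $p_k(Z_t)=p_k(z)\Lambda^k_t$. Consequently, if the prior is $(p_k(z))_k$ and every type follows the profile, then the public history has law $\mathbb P_z$ and $p_k(Z_t)$ is the posterior probability of type $k$.*

*Proof.* By (5) and Itô's formula,
$$dp_k(Z)=p_k\,(e_k-p)\cdot\Sigma\,dW=p_k\sum_j\sqrt{\pi_j}\,\big(b_k(\alpha_k^j)-\bar b^j\big)\cdot dW^j .$$
This proves the identity. Hence $\sum_kp_k(z)\Lambda^k_t=1$, and Bayes' formula gives the rest. ∎

Put
$$\bar f_k=\sum_j\pi_jf_k(\cdot,\alpha^j_k),\qquad \bar h=\sum_{j,k}\pi_jp_kh_k(\cdot,\alpha^j_k).$$
A *stopping strategy* is any adapted, right-continuous, nonincreasing, $[0,1]$-valued process $S'$. Against the profile, the rewards (2) become
$$\mathcal J(S',z)=\mathbb E_z\!\int_0^\infty\! e^{-rt}S'_t\,\bar h(Z_t)\,dt,\qquad
\mathcal J_k(a,z)=\mathbb E_z\!\int_0^\infty\! e^{-r_kt}\Lambda^{k,a}_tS_t\sum_j\pi_j(Z_t)f_k(Z_t,a^j_t)\,dt.$$
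We call a Borel set *negligible* if, from every starting point, $Z$ a.s. spends zero time in it.

**Definition 3 (Markov perfect equilibrium).** A Markov profile is a Markov perfect equilibrium if:

1. for every $z$, $S$ maximizes $\mathcal J(\cdot,z)$ over all stopping strategies;
2. for every $z$ and $k$, the prescribed control maximizes $\mathcal J_k(\cdot,z)$ over all controls;
3. for $z$ outside a negligible set, if $S_0=0$ $\mathbb P_z$-a.s., then each $\alpha^j_k(z)$ maximizes $f_k(z,\cdot)$.

**Remark 4.** (i) The third condition says that a controller who expects to be stopped at once acts myopically. It prevents stopping from being supported by threats of costly actions.

(ii) The belief is a weak solution of (4). Even for $m=1$, it may carry public noise beyond $X$; by Proposition 2 this noise gives no further information about the type. The law of $Z$ is part of the profile because martingale problems with measurable coefficients can have several solutions [23]. In Section 3 the belief is a strong solution.

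### 2.1 Searching for an equilibrium

#### 2.1.1 The perspective of the controller

Suppose that $m=1$ and that the value $v_k$ of type $k$ is smooth. Playing $a$ instead of $\alpha_k$ changes the drift of $Z$ by $\Delta(\alpha)(b_k(a)-b_k(\alpha_k))$. This suggests the following static problem, in which $G_k$ stands for $\nabla v_k(z)$.

Given $z$ and $G=(G_0,\dots,G_N)\in(\mathbb R^N)^{N+1}$, we call $\alpha\in\mathcal A$ a *local equilibrium* if
$$\alpha_k\in\operatorname*{argmax}_{a\in\mathcal A_k}\ \big\{f_k(z,a)+G_k\cdot\Delta(\alpha)\,b_k(a)\big\},\qquad k=0,\dots,N.\tag{7}$$
Let $E(z,G)$ be the set of local equilibria. It is nonempty by the Kakutani–Fan–Glicksberg theorem. The correspondence $E$ has a closed graph, so it has a Borel selection. In general $E(z,G)$ is not convex and $E$ has no continuous selection.

#### 2.1.2 The perspective of the stopper

The value $u$ of the stopper should satisfy $u\ge0$ and $(r-L_Q)u\ge\bar h$, and she should stop only where $u=0$. We cannot expect $u$ and $v_k$ to be smooth, so we express the conditions through the operators
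$$U_\beta g(z)=\mathbb E_z\!\int_0^\infty\! e^{-\beta t}g(Z_t)\,dt,\qquad V_\beta g(z)=\mathbb E_z\!\int_0^\infty\! e^{-\beta t}S_t\,g(Z_t)\,dt,\qquad V^kg=\frac{V_{r_k}(p_kg)}{p_k}.$$
By Proposition 2, the rewards under the profile are $u=V_r\bar h$ and $v_k=V^k\bar f_k$.

### 2.2 A verification theorem

Condition (II) below is the product rule for $\varphi v_k$ in integrated form. It says that $G_k$ acts as the gradient of $v_k$.

**Theorem 5 (Verification).** *Consider a Markov profile, and let $u=V_r\bar h$ and $v_k=V^k\bar f_k$. Suppose that there are a Borel map $G$ and a bounded Borel function $\ell\ge0$ such that:*

**(I)** *$u\ge0$ and $u=U_r(\bar h+\ell)$.*

**(II)** *For every $k$, $V^k|G_k|^2$ is bounded, and for all $\varphi\in C_c^\infty(\mathbb R^N)$,*
$$\varphi v_k=V^k\big(\varphi\bar f_k-v_kL^k_Q\varphi-\nabla\varphi\cdot QG_k\big).$$

**(III)** *For $z$ outside a negligible set, $\alpha^j(z)\in E(z,G(z))$ for all $j$, and $G(z)=0$ if $S_0=0$ $\mathbb P_z$-a.s.*

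*Then the profile is a Markov perfect equilibrium.*

*Proof.* The third condition of Definition 3 follows from (III).

**Optimality of $S$.** By (I) and the strong Markov property, every stopping time $\tau$ satisfies
$$\mathbb E_z\int_0^\tau e^{-rt}\bar h(Z_t)\,dt\le u(z)-\mathbb E_z\big[e^{-r\tau}u(Z_\tau)\big]\le u(z).\tag{8}$$
Apply this to $\inf\{t:S'_t\le\xi\}$ and integrate over $\xi\in(0,1)$. This gives $\mathcal J(S',z)\le u(z)=\mathcal J(S,z)$.

**Optimality of $\alpha_k$.** We work on a finite horizon under $\mathbb P^k=\Lambda^k\cdot\mathbb P_z$. Under this measure, $Z$ has generator $L^k_Q$ and $B$ is a Brownian motion independent of $Z$. If $V^k|g|$ is bounded, then the Markov property and the multiplicativity of $S$ show that
$$\int_0^te^{-r_ks}S_s\,g(Z_s)\,ds+e^{-r_kt}S_t\,V^kg(Z_t)$$
is a martingale. Let $M$ be its RCLL version for $g=\bar f_k$, and let
$$R_t=M_t-\int_0^te^{-r_ks}S_s\bar f_k(Z_s)\,ds.$$
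Then $R_t=e^{-r_kt}S_tv_k(Z_t)$ a.s. for each $t$. By (II), the process
$$\varphi(Z_t)R_t+\int_0^te^{-r_ks}S_s\big(\varphi\bar f_k-v_kL^k_Q\varphi-\nabla\varphi\cdot QG_k\big)(Z_s)\,ds$$
is also a martingale. Integration by parts now shows that
$$[M,\varphi(Z)]_t-\int_0^te^{-r_ks}S_s\,(\nabla\varphi\cdot QG_k)(Z_s)\,ds$$
is a continuous local martingale of finite variation. It therefore vanishes. Taking $\varphi(z)=z_i$ on large balls gives $d[M,Z]=e^{-r_kt}S\,QG_k\,dt$. Since $M$ is independent of $B$, we have $[M,B]=0$, and (6) yields
$$d[M,W^j]=e^{-r_kt}S\sqrt{\pi_j}\,\Delta^{j\top}G_k\,dt.$$

Let $a$ be any control, and consider the bounded process
$$R_t+\int_0^te^{-r_ks}S_s\sum_j\pi_jf_k(Z_s,a^j_s)\,ds.$$
By Girsanov's theorem, under $\Lambda^{k,a}\cdot\mathbb P_z$ it is a local martingale plus
$$\int_0^te^{-r_ks}S_s\sum_j\pi_j\Big[f_k(Z_s,a^j_s)-f_k(Z_s,\alpha^j_k)+G_k\cdot\Delta^j\big(b_k(a^j_s)-b_k(\alpha^j_k)\big)\Big]ds.$$
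By (III) and (7), the integrand is nonpositive for a.e. $s$. So the process is a supermartingale that starts from $v_k(z)$. Letting the horizon tend to infinity gives $\mathcal J_k(a,z)\le v_k(z)$. ∎

### 2.3 Equilibrium existence

The condition that allows us to remove the lottery is the following.

**(B)** For every $(z,G)$, the set $\{\Delta(\alpha):\alpha\in E(z,G)\}$ is totally disconnected.

It holds in particular if these sets are finite. Uniqueness of local equilibria is not required.

**Theorem 6 (Equilibrium existence).** *Assume (A).*

*(i) There is a Markov perfect equilibrium, with $m$ depending only on $N$.*

*(ii) If (B) also holds, there is a Markov perfect equilibrium with $m=1$.*

We say that the drifts are *orthogonal* if $b_k(a)\cdot b_l(a')=0$ for all $k\ne l$ and all $a,a'$, possibly after a common vector has been added to all drifts. This describes managers with different fields of competence, one of whom may be inactive.

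**Proposition 7.** *Condition (B) holds in each of the following cases.*

*(a) The action sets are finite, each $f_k(z,\cdot)$ has a unique maximizer, and either $N=1$ or the drifts are orthogonal.*

*(b) The action sets are compact intervals in $(0,\infty)$, and $b_k(a)=aw_k$ for orthogonal vectors $w_k$, of which only $w_0$ may vanish. Moreover, each $f_k(z,\cdot)$ is strictly concave and $C^1$, and $\partial_af_k(z,a)/a$ is not constant on any interval.*

The proof is in Appendix C. Case (b) includes the version of [2] with a continuum of effort levels.

**Remark 8.** Assumption (A) forces $d\ge N$ and excludes perfect imitation. Any game satisfies (A) once the stopper also receives an arbitrarily weak exogenous signal of the type: append $N$ coordinates with drift $\varepsilon e_\theta$. We make no claim about the case $\varepsilon=0$, or about uniqueness. We also do not know whether (B) can be dropped from part (ii).

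### 2.4 The proof of Theorem 6

Convergence in measure always refers to Lebesgue measure on bounded sets. Constants $C$ do not depend on $n$, and we pass to subsequences without relabelling.

#### 2.4.1 Observations regarding a regularized system

Collect the coefficients generated by $\alpha\in\mathcal A$ in the vector
$$\chi(z,\alpha)=\Big(\Delta(\alpha)\Delta(\alpha)^\top,\ \big(f_k(z,\alpha_k)\big)_k,\ \sum_kp_k(z)h_k(z,\alpha_k)\Big).$$
Fix a Borel selection $\hat\alpha$ of $E$. Let $\hat\chi_n$ be the convolution of $(z,G)\mapsto\chi(z,\hat\alpha(z,G))$ with a smooth probability density supported in the ball of radius $1/n$. Let $D_n$ be the discrete gradient
$$(D_n\varphi)_i(z)=n^2\big(\varphi(z+n^{-2}e_i)-\varphi(z)\big).$$

**Lemma 9.** *There is $\gamma>0$ such that, for each $n$, there are $u_n$ and $v_n=(v_{0,n},\dots,v_{N,n})$ in $C_b^{2,\gamma}(\mathbb R^N)$ with*
$$(r+\kappa_n-L_{Q_n})u_n=h_n,\qquad (r_k+\kappa_n-L^k_{Q_n})v_{k,n}=f_{k,n},\tag{9}$$
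*where*
$$\chi_n=(Q_n,(f_{k,n})_k,h_n):=\hat\chi_n(\cdot,D_nv_n),\qquad \kappa_n:=\min\{n,\,n^2u_n^-\}.$$
*Moreover, $|u_n|+|v_n|\le C$ and $u_n^-\le C/n$.*

The stopping rate $\kappa_n$ is unbounded as $n\to\infty$, but it enters the equations with a sign. The next lemma uses only this one-sided information.

**Lemma 10.** *Let $\varphi_n\in C^2(\mathbb R^N)$ be uniformly bounded, with $\operatorname{tr}(Q_nD^2\varphi_n)\ge-C(1+|\nabla\varphi_n|)$. Then along a subsequence, $\varphi_n\to\varphi$, $\nabla\varphi_n\to H$ and $D_n\varphi_n\to H$ in measure. Moreover, $H=0$ a.e. on $\{\varphi=0\}$, and for every bounded Borel set $Y$,*
$$\lim_{K\to\infty}\ \sup_{0<\eta<1/2}\big|\{z\in Y:|H(z+\eta e_1)-H(z)|>K\eta\}\big|=0.\tag{10}$$
*The same conclusions hold for the difference of two such sequences.*

Both lemmas are proved in Appendix A.

#### 2.4.2 Observations regarding the limit process

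Let $U^n_\beta$ be the resolvent of the diffusion with generator $L_{Q_n}$. Let $V^n_\beta$ be its resolvent after killing at rate $\kappa_n$, and put $V^{k,n}g=p_k^{-1}V^n_{r_k}(p_kg)$. By (5), for bounded Hölder $g$, the function $V^{k,n}g$ is the bounded solution of $(r_k+\kappa_n-L^k_{Q_n})\varphi=g$.

In the next lemmas, negligible sets refer to the limit process $Z$. We write $\varphi_n\Rightarrow\varphi$ if the $\varphi_n$ are uniformly bounded and converge in measure to a function that equals $\varphi$ outside a negligible set.

**Lemma 11.** *Along a subsequence there is a Feller process $Z$ with continuous paths and resolvent $U_\beta$, for which Lebesgue null sets are negligible and the following hold.*

*(a) If $\varphi_n\Rightarrow\varphi$, then $U^n_\beta\varphi_n\to U_\beta\varphi$ locally uniformly for every $\beta>0$.*

*(b) For every uniformly bounded sequence of Borel functions $g_n$, there are a further subsequence and a bounded Borel function $g$ such that*
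$$U^n_\beta(\varphi_ng_n)\to U_\beta(\varphi g)\quad\text{locally uniformly, whenever }\beta>0\text{ and }\varphi_n\Rightarrow\varphi.$$
*We then write $g_n\rightharpoonup g$. If $g_n\ge0$, we may take $g\ge0$.*

Call a bounded Borel function $\psi$ *regular* if $\mu U_\mu\psi\to\psi$ pointwise as $\mu\to\infty$. The regular functions form a vector space that contains the constants and is stable under multiplication by bounded continuous functions. *An inequality between regular functions that holds outside a negligible set holds everywhere*, as one sees by applying $\mu U_\mu$.

**Lemma 12.** *Along a subsequence there is a multiplicative functional $S$ of $Z$ such that $V_\beta g$ is regular for every bounded Borel $g$, and*
$$V^n_\beta(\varphi_ng_n)\Rightarrow V_\beta(\varphi g)\qquad\text{whenever }g_n\rightharpoonup g\text{ and }\varphi_n\Rightarrow\varphi.$$

These lemmas are proved in Appendix B.

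**Proposition 13.** *Let $\hat\alpha$ be any Borel selection of $E$. Along a subsequence, $\nabla v_n$ converges in measure to a map $G$ that satisfies (10). Fix any Borel version of $G$.*

*(i) There is a Markov profile that satisfies (I)–(III), with $m$ depending only on $N$.*

*(ii) If $\Delta\circ\hat\alpha$ is continuous at the point $(z,G(z))$ for a.e. $z$, then there is such a profile with $m=1$ and $\Delta(\alpha(z))=\Delta(\hat\alpha(z,G(z)))$ for all $z$.*

*In both cases $v_{k,n}\Rightarrow v_k$.*

*Proof.* We have $v_{k,n}=V^{k,n}f_{k,n}^+-V^{k,n}f_{k,n}^-$. Each of the two terms is nonnegative and satisfies $L^k_{Q_n}\varphi\ge-C$. By Lemma 10, we may assume that $v_n\to\tilde v$, $\nabla v_n\to G$ and $D_nv_n\to G$ a.e., and that $G$ satisfies (10).

Put $\ell_n=\kappa_nu_n^-$, so that $0\le\ell_n\le C$. Take $Z$ and $S$ from Lemmas 11 and 12, with
$$\chi_n\rightharpoonup\bar\chi=(Q,(\bar f_k)_k,\bar h),\qquad \ell_n\rightharpoonup\ell\ge0.$$

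**The profile.** In case (i), let $\mathcal K(z)=E(z,G(z))$. In case (ii), let
$$\mathcal K(z)=\{\alpha\in E(z,G(z)):\Delta(\alpha)=\Delta(\hat\alpha(z,G(z)))\}.$$
In both cases $\mathcal K$ has a Borel graph and nonempty compact values. Let $\mathcal C(z)$ be the convex hull of $\chi(z,\mathcal K(z))$.

The vector $\chi_n(z)$ is an average of values $\chi(z',\hat\alpha(z',G'))$ with $(z',G')$ within distance $1/n$ of $(z,D_nv_n(z))$. For a.e. $z$, all limit points of $\hat\alpha$ at $(z,G(z))$ lie in $\mathcal K(z)$. This follows from the closed graph of $E$ and, in case (ii), from the continuity assumption. Hence
$$\operatorname{dist}(\chi_n(z),\mathcal C(z))\to0\quad\text{for a.e. }z.$$

For a rational vector $\xi$, let $s(z)=\max_{y\in\mathcal C(z)}\xi\cdot y$, and let $\varphi$ be the indicator function of $\{\xi\cdot\bar\chi>s\}$. Since $(\xi\cdot\chi_n-s)^+\Rightarrow0$, Lemma 11 gives
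$$U_1\big(\varphi\,(\xi\cdot\bar\chi-s)\big)=\lim_nU_1^n\big(\varphi\,(\xi\cdot\chi_n-s)\big)\le0.$$
So $\{\xi\cdot\bar\chi>s\}$ is negligible. It follows that $\bar\chi(z)\in\mathcal C(z)$ outside a negligible set. On that set we redefine $\bar\chi(z)=\chi(z,\hat\alpha(z,G(z)))$.

By Carathéodory's theorem,
$$\bar\chi(z)=\sum_{j=1}^m\pi_j(z)\chi(z,\alpha^j(z)),\qquad\alpha^j(z)\in\mathcal K(z),$$
where $m$ depends only on $N$. The maps $\pi$ and $\alpha^j$ can be chosen Borel, because a Borel set with nonempty compact sections has a Borel selection [16, Theorem 18.18]. In case (ii), $\Delta$ is constant on $\mathcal K(z)$. By (7), $\mathcal K(z)$ is then convex and $\chi(z,\cdot)$ is affine on it, so $m=1$ suffices.

For $\varphi\in C_c^\infty$ we have $\varphi=U_1^n(\varphi-L_{Q_n}\varphi)$. Since $L_Q$ is linear in $Q$, Lemma 11 gives $\varphi=U_1(\varphi-L_Q\varphi)$. Thus $Z$ solves the martingale problem for $L_Q$, and we have a Markov profile. Lemma 12 gives $u_n=V^n_rh_n\Rightarrow u$ and $v_{k,n}\Rightarrow v_k$.

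**Condition (I).** By (9), $u_n=U^n_r(h_n+\ell_n)$. This converges locally uniformly to the continuous function $U_r(\bar h+\ell)$, which is nonnegative because $u_n^-\le C/n$. The limit equals $u$ outside a negligible set. Both functions are regular, so they agree everywhere.

**Condition (II).** Write $w=v_{k,n}$ and $\mathcal P=r_k+\kappa_n-L^k_{Q_n}$. Then
$$\mathcal P(w^2)=2wf_{k,n}-(r_k+\kappa_n)w^2-\nabla w\cdot Q_n\nabla w,$$
$$\mathcal P(\varphi w)=\varphi f_{k,n}-wL^k_{Q_n}\varphi-\nabla\varphi\cdot Q_n\nabla w.$$
Applying $V^{k,n}$ to the first identity and using (3), we find $V^{k,n}|\nabla w|^2\le C$. Let $T_K$ be the projection onto the ball of radius $K$, so that $|y-T_Ky|\le|y|^2/K$. The second identity then gives
$$\Big|\varphi w-V^{k,n}\big(\varphi f_{k,n}-wL^k_{Q_n}\varphi-\nabla\varphi\cdot Q_nT_K\nabla w\big)\Big|\le C_\varphi/K.$$
Multiply by $p_k$ and let $n\to\infty$, using Lemma 12. Outside a negligible set, we obtain $V^k|T_KG_k|^2\le C$ and
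$$\Big|\varphi v_k-V^k\big(\varphi\bar f_k-v_kL^k_Q\varphi-\nabla\varphi\cdot QT_KG_k\big)\Big|\le C_\varphi/K.$$
After multiplication by $p_k$, all functions in these inequalities are regular. So the inequalities hold everywhere. Letting $K\to\infty$ proves (II).

**Condition (III).** We have $\alpha^j(z)\in E(z,G(z))$ by construction. If $S_0=0$ $\mathbb P_z$-a.s., then $v_k(z)=0$ for all $k$. Now $v_k=\tilde v_k$ outside a negligible set, and $G_k=0$ a.e. on $\{\tilde v_k=0\}$ by Lemma 10. ∎

#### 2.4.3 Observations regarding the selection

To use Proposition 13(ii), we need a selection whose discontinuities avoid the graph of $G$. The difficulty is that $G$ itself depends on the selection. The next lemma handles all possible $G$ at once.

**Lemma 14.** *Assume (B). There is a Borel selection $\hat\alpha$ of $E$ with the following property. For every Borel map $G$ that satisfies (10), the map $\Delta\circ\hat\alpha$ is continuous at $(z,G(z))$ for a.e. $z$.*

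*Proof.* Fix a continuous function $\omega:\mathbb R\to\mathbb R$ such that
$$2^l\,|\omega(t+2^{-l})-\omega(t)|\to\infty\quad\text{as }l\to\infty,\text{ for a.e. }t.\tag{11}$$
Almost every two-sided Brownian path has this property. Indeed, the increment in (11) is at most $2^{-3l/4}$ in absolute value with probability at most $2^{-l/4}$, so Borel–Cantelli and Fubini apply.

We parametrize $(z,G)$ by $y=(z,G+\omega(z_1)\mathbf 1)$, where $\mathbf 1$ has all entries equal to one. This change of variables is a homeomorphism. For an $N\times d$ matrix $D$, let
$$\Gamma_y(D)=\Big\{\Delta(\alpha):\ \alpha_k\in\operatorname*{argmax}_{a\in\mathcal A_k}\{f_k(z,a)+G_k\cdot Db_k(a)\}\text{ for all }k\Big\}.$$
This correspondence is bounded and upper semicontinuous in $(y,D)$, with nonempty compact convex values. Its set of fixed points is $F(y)=\Delta(E(z,G))$.

For a bounded open set $O$ with $\partial O\cap F(y)=\emptyset$, let $\deg(y,O)$ be the degree of $\mathrm{id}-\Gamma_y$ on $O$ [4]. The degree is additive in $O$ and invariant under homotopies without fixed points on $\partial O$. It equals one on a large ball, and it vanishes if $O\cap F(y)=\emptyset$.

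Call a pair $(I,O)$ *good* if $I$ is a closed dyadic cube and $\deg(y,O)$ is defined and nonzero for all $y\in I$. We claim that if $(I,O)$ is good and $\varepsilon>0$, then $I$ splits into finitely many dyadic cubes $I'$, each belonging to a good pair $(I',O')$ with $O'\subset O$ and $\operatorname{diam}O'<\varepsilon$.

To see this, fix $y\in I$. By (B), the compact set $F(y)\cap O$ is covered by finitely many disjoint open subsets of $O$ of diameter less than $\varepsilon$. Their boundaries do not meet $F(y)$. By additivity, one of them has nonzero degree. By upper semicontinuity and homotopy invariance, its degree remains defined and nonzero on a ball around $y$. Finitely many such balls cover $I$, and every sufficiently small dyadic subcube lies in one of them. This proves the claim.

Start with the unit cubes and a large ball, and apply the claim repeatedly with $\varepsilon=2^{-l}$. Using half-open cubes to assign boundary points, we obtain for each $y$ a decreasing sequence of open sets that meet $F(y)$. Their closures shrink to a point $\hat\Delta(y)\in F(y)$. The map $\hat\Delta$ is Borel. It is continuous at every $y$ that has no dyadic rational coordinate, since such a point is interior to its cube at every stage. Choose a Borel selection $\hat\alpha$ of $E$ with $\Delta\circ\hat\alpha=\hat\Delta$.

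It remains to show that if $G$ satisfies (10), then each set $\{z:G_{k,i}(z)+\omega(z_1)=q\}$ with $q\in\mathbb R$ is null. Suppose that such a set has a bounded Borel subset $Y$ of positive measure. Let $Y_l=Y\cap(Y-2^{-l}e_1)$, so that $|Y\setminus Y_l|\to0$. On $Y_l$ we have
$$|G(z+2^{-l}e_1)-G(z)|\ge|\omega(z_1+2^{-l})-\omega(z_1)|.$$
By (11), for every $K$, the measure in (10) with $\eta=2^{-l}$ tends to $|Y|$ as $l\to\infty$. This contradicts (10). ∎

#### 2.4.4 The proof

*Proof (of Theorem 6).* For (i), apply Proposition 13(i) with any Borel selection of $E$. For (ii), apply Proposition 13(ii) with the selection of Lemma 14. In both cases, Theorem 5 shows that the resulting profile is a Markov perfect equilibrium. ∎

## 3 Strong formulation: the owner-manager game

The game of [2] has $N=d=1$, a common discount rate $r$, and parameters $\bar\lambda>\underline\lambda>c>0$. Type $0$ has a single action, with $b_0=h_0=-c$ and $f_0=c$. Type $1$ chooses $\lambda\in\{\underline\lambda,\bar\lambda\}$, with
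$$b_1=h_1=\lambda-c,\qquad f_1=c-(\lambda-\underline\lambda)^2.$$

Put $\delta=\bar\lambda-\underline\lambda$, and write $p,v,G$ for $p_1,v_1,G_1$. We identify a mixed action with its mean $\lambda$, so that $\Delta=\lambda$ and $f_1=c-\delta(\lambda-\underline\lambda)$. By (7), the local equilibria are
$$\bar\lambda\ \text{ if }G\ge\delta/\bar\lambda,\qquad \underline\lambda\ \text{ if }G\le\delta/\underline\lambda,\qquad \lambda\in(\underline\lambda,\bar\lambda)\ \text{ if }G=\delta/\lambda.\tag{12}$$
In every equilibrium, comparison with never stopping gives
$$u\ge(p\underline\lambda-c)/r.\tag{13}$$

### 3.1 Equilibrium existence for all parameters

**Theorem 15.** *For all $\bar\lambda>\underline\lambda>c>0$ and $r>0$, the game has a Markov perfect equilibrium with $m=1$ such that:*

*(i) the effort is a right-continuous function of $p$ with values in $\{\underline\lambda,\bar\lambda\}$ and finitely many jumps;*

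*(ii) $Z$ is the strong solution of (4), so the effort and $S$ are adapted to the filtration of $X$.*

In particular, the control is admissible in the strong formulation of [2].

*Proof.* Let $\zeta$ be the sawtooth function that decreases linearly from $\delta/\underline\lambda$ to $\delta/\bar\lambda$ on each interval $[j\eta,(j+1)\eta)$, $j\in\mathbb Z$. The period $\eta$ is chosen below. Select $\bar\lambda$ if $G>\zeta(z)$, and $\underline\lambda$ otherwise. By (12), this is a selection of $E$. Writing $v_n,f_n$ for $v_{1,n},f_{1,n}$, equation (9) reads
$$\tfrac12Q_n(v_n''+v_n')=(r+\kappa_n)v_n-f_n.\tag{14}$$
The constants below do not depend on $\eta$. We use the following elementary fact twice: if $\varphi$ is bounded and $(\varphi'+\varphi)'\ge-K$ with $K\ge0$, then $|\varphi'|\le K+4\|\varphi\|_\infty$. It follows by comparing $\varphi'+\varphi$ with its averages over the two adjacent unit intervals.

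**Semiconvexity.** By (14) and this fact, $|v_n''|\le Cn$. Hence $|D_nv_n-v_n'|\le C/n$.

We claim that $v_n\ge0$ for large $n$. Otherwise there are points $z_l$ with $v_n(z_l)\to\inf v_n<0$, $v_n'(z_l)\to0$ and $\liminf_l v_n''(z_l)\ge0$. For large $n$ and $l$, we then have $D_nv_n(z_l)+1/n<\delta/\bar\lambda$, so that $f_n(z_l)=c$. This contradicts (14).

Thus $0\le v_n\le c/r$ and $(v_n'+v_n)'\ge-2c/\underline\lambda^2$. It follows that $|v_n'|\le C$ and $v_n''\ge-K_0$ for a constant $K_0$. So the limit $\tilde v$ is locally uniform, $\tilde v+K_0z^2/2$ is convex, and we may take $G$ to be the right derivative of $\tilde v$.

Choose $\eta$ so small that the slope of $\zeta$ is less than $-K_0$. Then $G-\zeta$ is strictly increasing on each period. The selection is therefore continuous at $(z,G(z))$ for all $z$ outside a locally finite set. Proposition 13(ii) and Theorem 5 give an equilibrium whose effort $\lambda(z)$ is pure and jumps at most twice per period. By regularity, $v=\tilde v$.

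**Behaviour at infinity.** Equality in (8) shows that the owner stops only where $u=0$. By (13), she therefore does not stop while $p>c/\underline\lambda$. The manager can always use low effort, and $Z$ has bounded coefficients. Hence $v(z)\to c/r$ as $z\to\infty$.

Next, $u\ge0$ gives $cV_r1\le\bar\lambda p/r$, so $V_r1\to0$ as $z\to-\infty$. Since $\mathbb E_z(\Lambda^1_t)^2\le e^{\bar\lambda^2t}$, the Cauchy–Schwarz inequality gives, for every $T$,
$$0\le v\le cV^11\le C_T(V_r1)^{1/2}+ce^{-rT}/r.$$
Hence $v(z)\to0$ as $z\to-\infty$.

By semiconvexity, $G(z)\le(v(z+s)-v(z))/s+K_0s/2$ for every $s>0$. Therefore $\limsup_{|z|\to\infty}G(z)\le0$, and $\lambda=\underline\lambda$ for large $|z|$. Changing $\lambda$ at finitely many points makes it right-continuous. This proves (i).

**Strong solution.** Under the measure of type $0$, the process $X_t+ct$ is a Brownian motion, and
$$dZ=\lambda(Z)\,d(X_t+ct)-\tfrac12\lambda(Z)^2dt.$$
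The drift is bounded, and $\lambda$ is bounded away from zero and of bounded variation. Nakao's theorem [24] therefore gives pathwise uniqueness, and (ii) follows from the Yamada–Watanabe theorem. ∎

### 3.2 Randomized stopping is necessary

**Theorem 16.** *Suppose that*
$$\bar\lambda(\bar\lambda-\underline\lambda)<c\,\underline\lambda\sqrt{2/r}.\tag{15}$$
*Then, for all sufficiently small $\varepsilon>0$, the game with parameters $(\varepsilon c,\varepsilon\underline\lambda,\varepsilon\bar\lambda,r)$ has no Markov perfect equilibrium with non-randomized stopping. This holds even if mixed effort and a public lottery are allowed.*

The numerical example of [2], with $c=1$, $r=0.2$, $\underline\lambda=1.4$ and $\bar\lambda=2.2$, satisfies (15).

The reason behind the theorem is as follows. When learning is slow, the manager works hard only very close to the stopping boundary. The boundary must therefore lie roughly where low effort breaks even. But at that belief, his high effort makes stopping unattractive.

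*Proof.* Suppose that such equilibria exist along a sequence $\varepsilon\to0$, with stopping sets $D$. The set $D$ is nonempty, since never stopping gives a negative reward for small $p$. By (13), it is bounded above. Let $z^*=\max D$.

On $(z^*,\infty)$, Itô's formula identifies $v$ and $u$ with the bounded $W^{2,\infty}$ solutions of $(r-L^1_Q)v=\bar f_1$ and $(r-L_Q)u=\bar h$ that vanish at $z^*$.

For a.e. $z>z^*$, each $\alpha^j(z)$ with $\pi_j(z)>0$ is a local equilibrium for $G=v'(z)$. Otherwise, by Itô's formula, switching to a pointwise maximizer in (7) would be strictly profitable, because the Green function of $(z^*,\infty)$ is positive.

Moreover, $u'(z^*+)\le0$. Otherwise the owner at $z^*$ could wait until $Z$ leaves $(z^*-s,z^*+s)$ and then return to her strategy. For small $s$, she would gain an amount of order $s$ at a cost of order $s^2$.

For $y\ge0$, put
$$\mathsf v(y)=\frac{v(z^*+\varepsilon y)}{\varepsilon},\qquad \mathsf u(y)=\frac{u(z^*+\varepsilon y)}{\varepsilon}.$$
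At the point $z^*+\varepsilon y$, write $\varepsilon^2q(y)$ for $Q$ and $\varepsilon\mathsf m(y)$ for the mean effort. Then $q\in[\underline\lambda^2,\bar\lambda^2]$, $\mathsf m\in[\underline\lambda,\bar\lambda]$, and
$$\tfrac q2(\mathsf v''+\varepsilon\mathsf v')=r\mathsf v-c+\varepsilon\delta(\mathsf m-\underline\lambda),\qquad \tfrac q2\big(\mathsf u''+\varepsilon(2p-1)\mathsf u'\big)=r\mathsf u-p\,\mathsf m+c.$$
The thresholds in (12) do not change under the scaling. So $\mathsf m=\bar\lambda$ a.e. where $\mathsf v'>\delta/\underline\lambda$, and $\mathsf m=\underline\lambda$ a.e. where $\mathsf v'<\delta/\bar\lambda$.

The functions $\mathsf v$ and $\mathsf u$ are uniformly bounded. By the equations and interpolation, so are their first two derivatives. Along a subsequence, they converge in $C^1_{\rm loc}[0,\infty)$ to limits that we denote by the same letters. We may also assume that $p(z^*)\to p^*$, and that $2/q\to w$ and $2\mathsf m/q\to w\bar{\mathsf m}$ weak-$*$ in $L^\infty$. Here $w\in[2/\bar\lambda^2,2/\underline\lambda^2]$ and $\bar{\mathsf m}\in[\underline\lambda,\bar\lambda]$.

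With $\psi=c/r-\mathsf v$ and $g=p^*\bar{\mathsf m}-c$, the limits satisfy
$$\psi''=rw\psi,\quad\psi(0)=c/r,\qquad \mathsf u''=w(r\mathsf u-g),\quad \mathsf u(0)=0,\quad\mathsf u\ge0,\quad \mathsf u'(0)\le0.$$
The maximum principle gives
$$0<\psi(y)\le\frac cr\,e^{-\sqrt{2r}\,y/\bar\lambda}.$$
Hence $\mathsf v'(0)\ge c\sqrt{2/r}/\bar\lambda$, which exceeds $\delta/\underline\lambda$ by (15). Also $\mathsf v'(y)\to0$ as $y\to\infty$. It follows that $\bar{\mathsf m}=\bar\lambda$ near $0$, and $\bar{\mathsf m}=\underline\lambda$ for large $y$.

For large $y$, the function $\mathsf u-(p^*\underline\lambda-c)/r$ is a bounded solution of the equation for $\psi$, so it tends to zero. Since $\mathsf u\ge0$, we get $p^*\underline\lambda\ge c$. Thus $g\ge0$ a.e., and $g>0$ near $0$. Integrating the identity $(\mathsf u'\psi-\mathsf u\psi')'=-wg\psi$ over $(0,\infty)$ gives
$$\mathsf u'(0)\,\psi(0)=\int_0^\infty wg\psi\,dy>0.$$
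This contradicts $\mathsf u'(0)\le0$. ∎

## Appendix A. Proofs of Lemmas 9 and 10

We use three known results. In each, $Q$ satisfies (3), and $L$ is $L_Q$ or $L^k_Q$.

- **Hölder estimate** [20]. If $\varphi\in C^2(\mathbb R^N)$ and $|\varphi|+|L\varphi|\le K$, then the $\gamma$-Hölder seminorm of $\varphi$ is at most $CK$. Here $\gamma\in(0,1)$ and $C$ depend only on $N$ and $\nu$.

- **Schauder theory** [19, Section 4.3]. If $\beta>0$ and $Q$, $\kappa\ge0$, $g$ belong to $C_b^\gamma$, then $(\beta+\kappa-L)\varphi=g$ has a unique solution in $C_b^{2,\gamma}$. Its norm is bounded in terms of $\beta$, $\nu$ and the Hölder norms of the data, and $|\varphi|\le\|g\|_\infty/\beta$.

- **$W^{2,\varepsilon}$ estimate** [1, Proposition 3.1]. Let $B_1\subset B_2$ be concentric balls of radii $1$ and $2$. Suppose that $\psi\in C^2(B_2)$, $|\psi|\le K$ and $\operatorname{tr}(QD^2\psi)\ge-K$. For each $\sigma>0$ there is $t=t(\sigma,K,\nu,N)$ such that, for all $y\in B_1$ outside a set of measure $\sigma$,
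$$\psi(x)\le\psi(y)+\nabla\psi(y)\cdot(x-y)+t|x-y|^2\quad\text{for all }x\in B_2.\tag{16}$$
This is the cited statement applied to $-\psi-C|x|^2$.

*Proof (of Lemma 9).* Fix $n$, and let $C_0$ bound $\|h_k\|_\infty/r$ and $\|f_k\|_\infty/r_k$ for all $k$. Let $\mathcal S$ be the set of $(u,v)$ whose components are bounded by $C_0$ and have $\gamma$-Hölder seminorm at most $C_n$. This set is convex, and compact for locally uniform convergence.

For $(u,v)\in\mathcal S$, the coefficients $\hat\chi_n(\cdot,D_nv)$ and $\min\{n,n^2u^-\}$ belong to $C_b^\gamma$, and the matrix satisfies (3). Solve the linear equations (9) with these coefficients. The solutions are bounded by $C_0$. Since the killing rate is at most $n$, the Hölder estimate bounds their seminorms by a constant that does not depend on $C_n$. We take this constant as $C_n$.

The resulting map $\mathcal S\to\mathcal S$ is continuous, by the Schauder bound and uniqueness. The Schauder–Tychonoff theorem gives a fixed point.

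Finally, $\kappa_n=n$ on $\{u_n<-1/n\}$. The Feynman–Kac formula, applied up to the exit time from this set, gives $u_n\ge-1/n-\|h_n\|_\infty/(r+n)$. ∎

*Proof (of Lemma 10).* The functions $\psi_n=e^{\varphi_n}$ are bounded above and away from zero, and
$$\operatorname{tr}(Q_nD^2\psi_n)\ge\psi_n\big(\nu|\nabla\varphi_n|^2-C(1+|\nabla\varphi_n|)\big)\ge-C'.$$
Fix concentric balls $B_{1/2}\subset B_1\subset B_2$ and a small $\sigma>0$. The $W^{2,\varepsilon}$ estimate gives sets $F_n\subset B_1$ with $|B_1\setminus F_n|\le\sigma$, on which $\psi_n$ satisfies (16). Since $\log s\le s-1$, the function $\varphi_n$ also satisfies (16) on $F_n$, with a larger $t$. As $\varphi_n$ is bounded, it follows that $|\nabla\varphi_n|\le C_\sigma$ on $F_n$.

Define
$$\tilde\varphi_n(x)=\inf_{y\in F_n}\big\{\varphi_n(y)+\nabla\varphi_n(y)\cdot(x-y)+t|x-y|^2\big\}.$$
Then $\tilde\varphi_n\ge\varphi_n$ on $B_2$, with equality on $F_n$. Hence $\nabla\tilde\varphi_n=\nabla\varphi_n$ a.e. on $F_n$.

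The functions $\tilde\varphi_n-t|x|^2$ are concave and uniformly Lipschitz. So $(\tilde\varphi_n,\nabla\tilde\varphi_n)$ is bounded in $BV(B_2)$, and hence precompact in $L^1(B_2)$. Since $\sigma$ is arbitrary, $(\varphi_n,\nabla\varphi_n)$ is precompact for convergence in measure on $B_1$. A diagonal argument gives the limits $\varphi$ and $H$ on $\mathbb R^N$.

For $0<\eta<1/2$, put
$$\Theta_{i,\eta}(\varphi,H)(y)=|H(y+\eta e_i)-H(y)|+\Big|\frac{\varphi(y+\eta e_i)-\varphi(y)}{\eta}-H_i(y)\Big|.$$
The $BV$ bound gives $\int_{B_{1/2}}\Theta_{i,\eta}(\tilde\varphi_n,\nabla\tilde\varphi_n)\le C_\sigma\eta$. Outside a subset of $B_{1/2}$ of measure $2\sigma$, both $y$ and $y+\eta e_i$ lie in $F_n$. Therefore
$$\big|\{y\in B_{1/2}:\Theta_{i,\eta}(\varphi_n,\nabla\varphi_n)>K\eta\}\big|\le2\sigma+C_\sigma/K.\tag{17}$$
Taking $\eta=n^{-2}$ shows that $D_n\varphi_n\to H$ in measure.

By Fatou's lemma, (17) also holds for $(\varphi,H)$. This gives (10), and shows that the difference quotients of $\varphi$ converge to $H$ in measure as $\eta\to0$. These two properties are preserved under subtraction.

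Finally, let $Y$ be a bounded Borel subset of $\{\varphi=0\}$. The $i$-th difference quotient vanishes on $Y\cap(Y-\eta e_i)$, and the measure of this set tends to $|Y|$. Hence $H=0$ a.e. on $Y$. ∎

## Appendix B. Proofs of Lemmas 11 and 12

The diffusions with generators $L_{Q_n}$ satisfy
$$U^n_\beta|g|\le C_\beta\|g\|_{L^N},\qquad \mathbb E^n_z\sup_{s\le t}|Z_s-z|^2\le C(t+t^2).\tag{18}$$
The first bound is Krylov's estimate [18, Section 2.3]. The second holds because the coefficients are bounded. Together they give:
$$\text{if }g_l\to0\text{ boundedly in measure, then }\sup_nU^n_\beta|g_l|\to0\text{ locally uniformly.}\tag{19}$$
By the Hölder estimate and approximation, the functions $U^n_\beta g$ with $|g|\le1$ are equicontinuous for fixed $\beta$. The resolvent equation gives, in the supremum operator norm,
$$\|U^n_\beta-\mu U^n_\beta U^n_\mu\|\le2/\mu.\tag{20}$$

*Proof (of Lemma 11).* By equicontinuity, (18) and a diagonal argument, we may assume that $U^n_\beta\varphi$ converges uniformly for all $\beta>0$ and $\varphi\in C_0(\mathbb R^N)$. The limits $U_\beta$ form a positive contraction resolvent on $C_0$. By the second bound in (18), this resolvent is strongly continuous and conservative. By the Hille–Yosida theorem, it is the resolvent of a Feller process $Z$.

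Convergence of resolvents of Feller processes implies convergence in law in the Skorokhod space, by the Trotter–Kato theorem and [15, Theorem 19.25]. So $Z$ has continuous paths and inherits (18)–(20). In particular, $U_\beta(z,\cdot)$ has a density. Part (a) follows from (19), by approximating $\varphi$ boundedly in measure by functions in $C_c$.

For (b), suppose that $|g_n|\le1$. Pass to a subsequence with $U^n_1g_n\to\psi$ locally uniformly. By the resolvent equation and (a), for every $\mu>0$,
$$U^n_\mu g_n\to\psi_\mu:=\psi-(\mu-1)U_\mu\psi\quad\text{locally uniformly.}$$
We have $|\mu\psi_\mu|\le1$, and (20) gives $|U_1(\mu\psi_\mu)-\psi|\le2/\mu$. Let $g$ be a weak-$*$ limit point of $\mu\psi_\mu$ in $L^\infty$ as $\mu\to\infty$. It is nonnegative if the $g_n$ are. Since $U_1(z,\cdot)$ has a density, $U_1g=\psi$. Hence $U_\mu g=\psi_\mu$ for all $\mu$.

Now let $\varphi\in C_c$. By (18), $\mu U^n_\mu(\varphi g_n)-\varphi\,\mu U^n_\mu g_n\to0$ uniformly in $z$ and $n$ as $\mu\to\infty$. Combining this with (20) gives
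$$\sup_n\big\|U^n_\beta(\varphi g_n)-U^n_\beta(\varphi\,\mu U^n_\mu g_n)\big\|_\infty\to0\quad\text{as }\mu\to\infty.$$
The same holds with $U$ and $g$ in place of $U^n$ and $g_n$. For fixed $\mu$, part (a) gives $U^n_\beta(\varphi\,\mu U^n_\mu g_n)\to U_\beta(\varphi\,\mu U_\mu g)$ locally uniformly. This proves (b) for the constant sequence $\varphi_n=\varphi\in C_c$. The general case follows from (19). ∎

The next proof uses the following theorem of Meyer [22]; see also [27, Section 56].

> Let $Z$ be a Feller process with resolvent $(U_\beta)$. Let $(V_\beta)$ be a resolvent of positive kernels such that $U_\beta g-V_\beta g$ is $\beta$-excessive for every $\beta>0$ and every bounded $g\ge0$. Then there is a multiplicative functional $S$ with $V_\beta g(z)=\mathbb E_z\int_0^\infty e^{-\beta t}S_t\,g(Z_t)\,dt$.

*Proof (of Lemma 12).* For $0\le g\in C_c^\infty$ we have $L_{Q_n}V^n_\beta g\ge-\|g\|_\infty$. By Lemma 10 and a diagonal argument, we may assume that $V^n_\beta g$ converges in measure for all rational $\beta$ and all $g$ in a countable dense family of such functions. Now use linearity, (19), and the bounds $|V^n_\beta g|\le U^n_\beta|g|$ and $\|V^n_\beta-V^n_\mu\|\le|1/\beta-1/\mu|$. They show that $V^n_\beta g$ converges in measure, to a limit $\tilde V_\beta g$, for all $\beta>0$ and all bounded Borel $g$.

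Let $g\ge0$. The function
$$\rho_n=U^n_\beta g-V^n_\beta g=U^n_\beta(\kappa_nV^n_\beta g)$$
is the potential of a nonnegative function. So $\mu U^n_{\beta+\mu}\rho_n$ is nondecreasing in $\mu$ and at most $\rho_n$. Put $\rho=U_\beta g-\tilde V_\beta g$. By Lemma 11(a), $\mu U_{\beta+\mu}\rho$ is nondecreasing in $\mu$ at every point, and it is at most $\rho$ a.e.

Let $\rho^*$ be its pointwise limit as $\mu\to\infty$. Then $0\le\rho^*\le U_\beta g$ everywhere, and $\rho^*\le\rho$ a.e. By (20), $U_1\rho^*=U_1\rho$. So $\rho^*=\rho$ outside a negligible set. Consequently $\mu U_{\beta+\mu}\rho^*\uparrow\rho^*$, which means that $\rho^*$ is $\beta$-excessive.

Define
$$V_\beta g=U_\beta g-\rho^*=\lim_{\mu\to\infty}\mu U_{\beta+\mu}\tilde V_\beta g.$$
This is additive and positively homogeneous in $g$, and it lies between $0$ and $U_\beta g$. It therefore defines a kernel. Each $V_\beta g$ is regular, being a difference of bounded $\beta$-excessive functions, and $V^n_\beta g\Rightarrow V_\beta g$.

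By (19), we also have $V^n_\beta\varphi_n\Rightarrow V_\beta\varphi$ whenever $\varphi_n\Rightarrow\varphi$. Hence the resolvent equation for $V^n$ passes to the limit outside a negligible set. By regularity, it holds everywhere. Meyer's theorem now provides $S$.

Finally, suppose that $g_n\rightharpoonup g$ and $\varphi_n\Rightarrow\varphi$, and put $d_n=\varphi_ng_n-\varphi g$. By Lemma 11, $U^n_\beta d_n\to0$ boundedly and locally uniformly. If $\tau_n$ is the killing time, then
$$V^n_\beta d_n(z)=U^n_\beta d_n(z)-\mathbb E^n_z\big[e^{-\beta\tau_n}U^n_\beta d_n(Z_{\tau_n})\big].$$
By the second bound in (18), this tends to zero locally uniformly. Since $V^n_\beta(\varphi g)\Rightarrow V_\beta(\varphi g)$, the proof is complete. ∎

## Appendix C. Proof of Proposition 7

Fix $(z,G)$. If the drifts are orthogonal, then the objective of type $k$ in (7) is
$$f_k(z,a)+\gamma_k\,b_k(\alpha_k)\cdot b_k(a),$$
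where $\gamma_k=G_{k,k}$ for $k\ge1$ and $\gamma_0=-\sum_iG_{0,i}$.

(a) There are finitely many possible supports. So it suffices to show that two local equilibria $\alpha,\alpha'$ with the same supports have the same $\Delta$. Put $y_k=b_k(\alpha_k)-b_k(\alpha_k')$. In both equilibria, the objective of type $k$ is constant on his support. We subtract the two objectives and integrate against $\alpha_k-\alpha_k'$.

In the orthogonal case, this gives $\gamma_k|y_k|^2=0$. If $\gamma_k=0$, then the support is the unique maximizer of $f_k(z,\cdot)$. So $y_k=0$ in either case.

If $N=1$, it gives $G_k\,(y_1-y_0)\cdot y_k=0$. As before, $G_k=0$ implies $y_k=0$. So $(y_1-y_0)\cdot y_k=0$ for $k=0,1$, and therefore $\Delta(\alpha)-\Delta(\alpha')=y_1-y_0=0$.

(b) By strict concavity, local equilibria are pure. The action of type $k$ is either an endpoint of his interval or a solution of
$$\partial_af_k(z,a)/a=-\gamma_k|w_k|^2.$$
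These points form a compact subset of $\mathbb R$ with empty interior, which is totally disconnected. The map $\Delta$ is continuous, and it is injective as a function of the actions of the types with $w_k\ne0$. So $\Delta(E(z,G))$ is homeomorphic to a subset of a product of totally disconnected sets. ∎
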